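# A two-sided variational principle for vacancy-mediated transport and its sharp convergence rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational principle for mass transport bounds transport coefficients from above, but does not bound the error of a calculation. We derive a complementary maximum principle for vacancy-mediated diffusion in cubic random solid solutions, with any number of species and any positive rates of finite range. It uses the same unconstrained trial functions and only local averages. The two principles bracket the full Onsager matrix, and the bracket closes as $1/R$ with the range $R$ of the trial function. With three or more species this rate is generically optimal, because a vacancy current creates short-range order. The same effect gives a $t^{-3/2}$ velocity autocorrelation and a $t^{-1/2}$ bias in kinetic Monte Carlo. It also prevents Thomson's principle from converging over currents of finite range.

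---

Diffusion by vacancies sets the pace of homogenization, precipitation and creep in substitutional alloys. In a concentrated alloy the jump rates depend on the local chemistry, and every jump rearranges that chemistry. Even with exact rates, therefore, the transport coefficients must be approximated. A predictive calculation needs a guaranteed error bar, and a rule for how that error bar shrinks with effort.

Trinkle [1] wrote the Onsager coefficients $\underline L^{(\alpha\beta)}$ as minima of local averages, in a form related to the Varadhan–Spohn formula [2,3]. Cluster methods [4,5], neural networks [6] and trajectories of finite length [1,7] all give upper bounds. These can be ranked, but the residual bias proposed in Ref. [1] only estimates their error. For exclusion processes, Shapira [8] recently obtained lower bounds from a Thomson principle. It requires divergence-free trial currents and comes with no convergence rate. Funaki, Gu and Wang [9] proved that the upper bounds for non-gradient exclusion converge as $R^{-\gamma}$, with an unspecified $\gamma>0$. Optimal rates are known for a walker among static random barriers, where the three-dimensional velocity autocorrelation is $O(t^{-5/2})$ [10]. Here we turn the residual bias into a rigorous lower bound, and determine the exact convergence exponent for a vacancy. It differs from the static one.

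Consider one vacancy on an infinite simple, body-centered or face-centered cubic lattice, with $z$ nearest-neighbor vectors $e$ of unit length. A state $\chi$ lists the species $\chi_x$ at each position $x\ne0$ relative to the vacancy. A jump along $e$ produces the state $\sigma_e\chi$, where

$$(\sigma_e\chi)_x=\chi_{s_ex},\qquad s_ex=x+e\ \ (x\ne-e),\qquad s_e(-e)=e .$$

Brackets $\langle\cdot\rangle$ average over independent site occupations with concentrations $c_\alpha>0$. A function has *range* $R$ if it depends only on sites with $|x|\le R$. Binding to the vacancy is included through an equilibrium weight $\pi(\chi)>0$, with $\langle\pi\rangle=1$. This weight and the rates $W_e(\chi)>0$ have a finite integer range $R_0\ge1$. With $a_e:=\pi W_e$, detailed balance reads $a_e(\chi)=a_{-e}(\sigma_e\chi)$. We write $a_-$ and $a_+$ for the extreme values of $a_e$. Their ratio is unrestricted.

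Given force vectors $p^\alpha$ on the atoms, the displacement along the force in one jump is $d_e:=-p^{\chi_e}\cdot e$. Let $L$ denote $\sum_{\alpha\beta}p^\alpha\cdot\underline L^{(\alpha\beta)}p^\beta$, in units of the vacancy number density divided by $k_BT$. With $\nabla_ey:=y\circ\sigma_e-y$, the principle of Ref. [1] is

$$L=\inf_yL_+[y],\qquad L_+[y]:=\frac12\sum_e\big\langle a_e(d_e+\nabla_ey)^2\big\rangle, \tag{1}$$

where $y$ runs over functions of finite range. The residual bias is $r_y:=\sum_ea_e(d_e+\nabla_ey)$, and $b:=r_0$ is the bare bias.

The error of Eq. (1) involves the Green function of the whole state space. It can nevertheless be controlled by the ordinary lattice Green function $G$, the decaying solution of $\sum_e[G(x)-G(x+e)]=\delta_{x0}$. Let $g_R=O(R^2)$ be the largest eigenvalue of the finite matrix $G(x-x')$, $0<|x|,|x'|\le R$. In Sec. S1 we show that, for every $R\ge R_0$ and every $y$ of range $R-1$,

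$$L_-[y]:=L_+[y]-\frac{g_R}{a_-}\langle r_y^2\rangle\ \le\ L\ \le\ L_+[y]. \tag{2}$$

The constant $g_R$ depends only on the lattice and on $R$. The trial function is arbitrary, so Eq. (2) applies equally to a cluster expansion and to a neural network. If $y$ is linear in the forces, Eq. (2) is an inequality between matrices. With $\Delta:=L_+-L_-$, each element $L_{ij}$ then lies within $\frac12(\Delta_{ii}\Delta_{jj})^{1/2}$ of $\frac12(L_++L_-)_{ij}$. This bounds the off-diagonal coefficients too.

Since $g_R$ grows with $R$, the bracket closes only if the residual decays fast enough. Sections S2–S4 construct an explicit $y_R$ of range $R-1$, linear in the forces, with

$$\langle r_{y_R}^2\rangle\le CR^{-3},\qquad L_+[y_R]-L_-[y_R]\le \frac CR . \tag{3}$$

Here and below, $C$ and $c$ are positive constants that may depend on the alloy and the forces. Hence

$$L=\sup_{R,\,y}L_-[y], \tag{4}$$

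which is a *maximum principle for mass transport* in terms of local averages.

What limits the convergence is the order that the vacancy leaves behind. Let $J_e$ be the exact current, the limit of $a_e(d_e+\nabla_ey)$ along a minimizing sequence. For a cluster shape $S$, let $O_S$ be its cluster function summed over all positions in the crystal. One jump changes $O_S$ by a finite amount, so we can define the *order production*

$$Q_S:=\frac12\sum_e\langle J_e\nabla_eO_S\rangle . \tag{5}$$

If $Q_S\neq0$ for some $S$, then for all large $R$ (Sec. S5)

$$\frac cR\ \le\ \min_{y\text{ of range }R}L_+[y]-L\ \le\ \frac CR . \tag{6}$$

No basis or network architecture can then improve the exponent in Eq. (3). Physically, the vacancy meets the order it created whenever it revisits a place, and the probability of a return at time $t$ scales as $t^{-3/2}$. Static barriers have no such memory.

These results have consequences for three established methods. For cluster expansions, keeping clusters of at most $n$ sites within range $R$ gives an error of at most $C(R^{-1}+e^{-cn})$. Orders of size $\log R$ thus suffice to attain the rate in Eq. (6).

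For kinetic Monte Carlo, let $X(t)$ be the sum of $d_e$ along an equilibrium trajectory of duration $t$. Let $\mathcal C(t)$ be the equilibrium autocorrelation of $b/\pi$, which is minus the velocity autocorrelation for $t>0$. For large $t$,

$$c\,t^{-3/2}\le\mathcal C(t)\le C\,t^{-3/2},\qquad c\,t^{-1/2}\le\frac{\mathbb E X(t)^2}{2t}-L\le C\,t^{-1/2}. \tag{7}$$

The upper bounds always hold, and the lower bounds hold if some $Q_S\ne0$. An extrapolation in $1/t$ then has the wrong asymptotic form.

For Thomson's principle, $Q_S\ne0$ implies that all divergence-free currents of finite range give bounds below $L-c$, with $c$ *independent of the range*. The direct local dual of Eq. (1) therefore fails to converge, while Eq. (4) converges. This does not conflict with Ref. [8], which treats a finite density of vacancies and admits currents of infinite range.

Order production occurs already in Manning's random alloy [11], where $\pi=1$ and the rate $\nu_\beta$ depends only on the exchanging species. Write $\nu_\beta=1+\varepsilon\zeta'(\beta)$ with $\sum_\beta c_\beta\zeta'(\beta)=0$, and apply a force along a cube axis to one species $\alpha$. Suppose that $\zeta'$ is not constant on the remaining species. Section S6 shows that some $Q_S$ is nonzero throughout the interval of positive rates, except at isolated values of $\varepsilon$. Since an isotope counts as a species, this includes a labeled component in a binary alloy. Moreover, $Q_S$ is analytic in the rates. In any connected analytic family of rates of range $R_0$ that contains such an alloy, it vanishes only on a set of measure zero.

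A current of infinite range also gives a closed form for the binary random alloy. With $f$ the tracer correlation factor, define

$$\mathcal L_\alpha(\nu):=\frac z6\left[c_\alpha\nu_\alpha-\frac{c_{\rm A}c_{\rm B}\nu_\alpha^2}{c_{\rm B}\nu_{\rm A}+c_{\rm A}\nu_{\rm B}+\frac f{1-f}\nu}\right].$$

Then

$$\mathcal L_\alpha\big(\langle\nu^{-1}\rangle^{-1}\big)\le L^{(\alpha\alpha)}\le\mathcal L_\alpha\big(\langle\nu\rangle\big). \tag{8}$$

The upper bound is the two-body Green function result of Ref. [1]. The lower bound (Sec. S7) replaces its arithmetic mean rate by the harmonic mean, much as in Beran's bounds for composites [12].

With Eq. (2), a variational calculation for a random solid solution carries its own error bar, and Eqs. (3) and (6) fix the range needed to reduce it. The proofs use three dimensions, a single vacancy, positive rates, and independent occupations away from the vacancy. They do not cover equilibrium short-range order or frozen species. For an unlabeled binary alloy, Eqs. (2)–(4) hold, but we have not decided whether the rate $1/R$ is optimal.

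## References

1. D. R. Trinkle, Phys. Rev. Lett. **121**, 235901 (2018).
2. H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, 1991).
3. C. Arita, P. L. Krapivsky and K. Mallick, Phys. Rev. E **95**, 032121 (2017).
4. M. Nastar, V. Yu. Dobretsov and G. Martin, Philos. Mag. A **80**, 155 (2000).
5. T. Schuler, L. Messina and M. Nastar, Comput. Mater. Sci. **172**, 109191 (2020).
6. S. Chattopadhyay and D. R. Trinkle, arXiv:2401.06046.
7. M. Athènes, G. Adjanor and J. Creuze, Phys. Rev. Materials **6**, 013805 (2022).
8. A. Shapira, arXiv:2606.04636.
9. T. Funaki, C. Gu and H. Wang, arXiv:2404.12234.
10. A. Gloria, S. Neukamm and F. Otto, Invent. Math. **199**, 455 (2015).
11. J. R. Manning, Phys. Rev. B **4**, 1111 (1971).
12. M. Beran, Nuovo Cimento **38**, 771 (1965).
13. J. M. Sanchez, F. Ducastelle and D. Gratias, Physica A **128**, 334 (1984).
14. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge, 2010), Sec. 4.3.
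15. G. Rozenblum and M. Solomyak, J. Math. Sci. **159**, 241 (2009).
16. S. Repin, *A Posteriori Estimates for Partial Differential Equations* (de Gruyter, 2008).
17. M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).
18. S. Sethuraman, S. R. S. Varadhan and H.-T. Yau, Comm. Pure Appl. Math. **53**, 972 (2000).
19. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
20. C. Gu and L. Yang, arXiv:2509.20797; C. Gu, L. Yang and L. Zhao, arXiv:2606.13442.
21. M. Avellaneda and F.-H. Lin, Comm. Pure Appl. Math. **40**, 803 (1987).
22. A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).
23. R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge, 2016), Ch. 9.

---

# Supplemental material

We first collect the notation and identities used throughout.

*a. Currents.* The operator $U_eu:=u\circ\sigma_e$ is unitary for $\|u\|^2=\langle u^2\rangle$, with inverse $U_{-e}$. A *current* is a square-integrable family $F_e$ with $U_eF_{-e}=-F_e$. Both $d$ and $\nabla u$ are currents, and multiplication by $a$ preserves currents. Put $(F,F'):=\frac12\sum_e\langle F_eF'_e\rangle$, $\|F\|^2:=(F,F)$ and $\operatorname{div}F:=\sum_eF_e$. Then $(F,\nabla u)=-\langle u\operatorname{div}F\rangle$.

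It follows that $A:=-\operatorname{div}a\nabla$ is self-adjoint with $0\le A\le2za_+$, that $r_y=b-Ay$ has mean zero, and that

$$L_+[y+u]=L_+[y]-2\langle r_yu\rangle+(\nabla u,a\nabla u). \tag{S1}$$

Let $\Gamma$ be the orthogonal projection onto the closure of the gradients. On this closure the minimum in Eq. (1) is attained at $\psi=-(\Gamma a\Gamma)^{-1}\Gamma ad$. The exact current $J=a(d+\psi)$ has $\operatorname{div}J=0$. For any $y$, and any $F$ with $\operatorname{div}F=0$, expanding the squares gives

$$L_+[y]-L=\|a^{1/2}(\nabla y-\psi)\|^2,\qquad L-\big[2(F,d)-(F,F/a)\big]=\|a^{-1/2}(F-J)\|^2. \tag{S2}$$

The second identity is Thomson's principle.

*b. Clusters.* Choose an orthonormal basis of mean-zero functions of one site. A cluster $Y$ is a finite set of sites, each labeled by one of these functions. Their products $\Phi_Y$ form an orthonormal basis [13], and we write $u=\sum_Yu_Y\Phi_Y$. We use three diagonal operators:

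- $N$ is the number of sites in $Y$, called its order.
- $\rho:=\max(R_0,\max_{x\in Y}|x|)$, with $\rho=R_0$ on the empty cluster.
- $P_\ell$ projects onto the clusters that have a site with $|x|\le\ell$.

Since $U_e\Phi_Y=\Phi_{s_eY}$, a jump preserves $N$ and changes $\rho$ by at most one. Multiplication by $a_e$ alters only the part of a cluster within distance $R_0$. It therefore commutes with $\rho$ and changes $N$ by a bounded amount.

*c. Lattice estimates.* Let $\mathcal D(w):=\frac12\sum_{x,e}[w(x+e)-w(x)]^2$. We use two known facts in three dimensions. First, $G(x)=\text{const}/|x|+O(|x|^{-3})$ [14], which gives $g_R\le CR^2$ by summing rows. Second, Hardy's inequality $\sum_{x\ne0}w(x)^2/|x|^2\le C\mathcal D(w)$ holds for $w\in\ell^2$ [15]. It transfers from $\mathbb Z^3$ to all three lattices because their jump vectors contain a lattice basis.

## S1. LOWER BOUND DERIVATION

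Residual error bounds rest on a Poincaré-type inequality [16]. We need one whose constant does not grow with cluster order. We obtain it from the square root of a one-site density, as in Ref. [17]; related transience estimates for exclusion appear in Ref. [18].

Let $u$ have pure order $n\ge1$, and put $w(x):=(n^{-1}\sum_{Y\ni x}u_Y^2)^{1/2}$. The triangle inequality gives

$$[w(s_ex)-w(x)]^2\le\frac1n\sum_{Y\ni x}(u_{s_eY}-u_Y)^2 .$$

A sum over $x$ counts each cluster $n$ times, so

$$\frac12\sum_{e,\,x\ne0}[w(s_ex)-w(x)]^2\le\|\nabla u\|^2. \tag{S3}$$

Replace $w$ by its root mean square $\bar w$ over the cubic point group. This preserves radial sums of $w^2$. By the triangle inequality, it does not increase the left side of Eq. (S3). Now $\bar w$ is constant on the first shell, and we give $\bar w(0)$ the same value. The left side of Eq. (S3) becomes $\mathcal D(\bar w)$, so $\mathcal D(\bar w)\le\|\nabla u\|^2$.

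For $v$ supported in $0<|x|\le R$, the Cauchy–Schwarz inequality gives $(\sum v\bar w)^2\le(\sum vGv)\,\mathcal D(\bar w)$. Hence $\sum_{0<|x|\le R}w^2\le g_R\|\nabla u\|^2$. A cluster contained in this ball contributes exactly $u_Y^2$ to the left side. One that meets the ball contributes at least $u_Y^2/n$. Also $\rho^{-2}\le n^{-1}\sum_{x\in Y}|x|^{-2}$, so Hardy's inequality applies. Since $\nabla$ preserves order, we can sum over $n$. For every mean-zero $u$ and $R\ge R_0$,

$$\|1_{\rho\le R}u\|^2\le g_R\|\nabla u\|^2,\qquad\|P_\ell u\|\le C\ell\|N^{1/2}\nabla u\|,\qquad\|\rho^{-1}u\|\le C\|\nabla u\|. \tag{S4}$$

If $y$ has range $R-1$, then $r_y$ has range $R$ and mean zero. Equations (S1) and (S4) give

$$L_+[y]-L\le\sup_u\Big\{2g_R^{1/2}\|r_y\|\,\|\nabla u\|-a_-\|\nabla u\|^2\Big\}=\frac{g_R}{a_-}\|r_y\|^2 ,$$

which is Eq. (2).

## S2. LOCALIZATION OF THE REGULARIZED SOLUTION

For $0<\lambda\le1$, let $\varphi_\lambda:=(\lambda+A)^{-1}b$. It has mean zero, and its residual is $r_\lambda:=\lambda\varphi_\lambda$. Since $-A$ is a Markov generator, $\|\varphi_\lambda\|_\infty\le C/\lambda$. We claim that for some $\delta\in(0,\frac12]$, uniformly in $\lambda$,

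$$\lambda\|\omega\varphi_\lambda\|^2+\|\omega\nabla\varphi_\lambda\|^2+\|\rho^{-1}\omega\varphi_\lambda\|^2\le C,\qquad\omega:=\rho^\delta e^{\delta N+\delta\sqrt\lambda\rho}. \tag{S5}$$

We conjugate by the weight, following Ref. [19]. Cap $\rho$ and $N$ inside $\omega$ at a large value, so that $\omega$ is bounded. No constant below depends on the cap or on $\delta$. Put $v:=\omega\varphi_\lambda$ and $E:=\lambda\|v\|^2+\|\nabla v\|^2$.

A jump changes $\omega$ by a factor $1+O(\delta/\rho+\delta\sqrt\lambda)$. The last inequality of Eq. (S4) therefore gives

$$\|\omega^{\pm1}\nabla_e\omega^{\mp1}v-\nabla_ev\|\le C\delta E^{1/2}.$$

The operator $a_e$ is block diagonal with blocks of bounded size, and $\omega$ varies by a factor $1+O(\delta)$ within each block. Thus $\|\omega a_e\omega^{-1}-a_e\|\le C\delta$. Testing $(\lambda+A)\varphi_\lambda=b$ against $\omega v$ yields

$$\lambda\|v\|^2+a_-\|\nabla v\|^2-C\delta E\le\langle v\,\omega b\rangle\le C\|\nabla v\|.$$

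The last step uses Eq. (S4) and the finite range of $\omega b$. For small $\delta$ we get $E\le C$, which bounds all three terms of Eq. (S5). Removing the cap proves the claim.

Use the third term of Eq. (S5) where $\rho\le\lambda^{-1/2}$, and the first term elsewhere. This gives the preliminary rate

$$\|r_\lambda\|\le C\lambda^{(1+\delta)/2}. \tag{S6}$$

## S3. COMPARISON WITH A FREE VACANCY

We next compare $A$ at long wavelengths with a Laplacian that translates clusters rigidly. The tool is a two-scale expansion. Such expansions were combined with the cluster basis for exclusion processes in Ref. [20].

*a. Translations.* Add an independent dummy atom at the origin, unchanged by $\sigma_e$, and allow clusters to contain it. The translations $T_x\Phi_Y:=\Phi_{Y+x}$ are then unitary. They agree with $U_e$ for $x=e$ on clusters that avoid $0$ and $-e$, so

$$U_e-T_e=(U_e-T_e)P_1. \tag{S7}$$

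From each translation class of nonempty clusters choose one *shape* $S$ that contains the origin. For mean-zero $h$, define $\hat h_S(\xi):=\sum_xh_{S+x}e^{i\xi\cdot x}$ on the Brillouin zone. Then $T_e$ is multiplication by $e^{i\xi\cdot e}$. Let $\partial_j$ be multiplication by $i\xi_j$. Repeated Cartesian indices are summed.

*b. Statement.* Put $n:=\log^2\lambda$, $c_0:=za_-/6$ and $\gamma:=\delta/300$. Suppose that $u$ and $v$ have mean zero, do not depend on the dummy atom, and satisfy $(\lambda+A)u=v$. For all sufficiently small $\lambda$,

$$\lambda\|u\|\le\Big\|\frac\lambda{\lambda+c_0|\xi|^2}\,v\Big\|+\lambda^\gamma Z,\qquad Z:=\|v\|+\|1_{N>n}u\|. \tag{S8}$$

The proof uses the scales

$$\ell:=\lambda^{-1/32},\qquad M:=\ell^{\delta/8},\qquad\kappa:=M\sqrt\lambda .$$

*c. Removal of short wavelengths.* Testing the equation against $u$ and using Eq. (S4) gives, for $k\ge1$,

$$\|u\|\le Z/\lambda,\qquad\|\nabla u\|\le CZ/\sqrt\lambda,\qquad\|P_ku\|\le Ck\sqrt{n/\lambda}\,Z. \tag{S9}$$

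By Eq. (S7), $\|(T_e-1)u\|\le C\sqrt{n/\lambda}\,Z$. Since $\sum_e|e^{i\xi\cdot e}-1|^2\ge c|\xi|^2$, the projection $\bar u:=1_{|\xi|\le\kappa}1_{N\le n}u$ obeys

$$\lambda\|u-\bar u\|\le C\sqrt n\,Z/M. \tag{S10}$$

Call $h$ *smooth* if it has mean zero, order at most $n$, and only frequencies $|\xi|\le\kappa$. Fourier inversion then gives $h_{S+x}^2\le C\kappa^3\sum_{x'}h_{S+x'}^2$. Each shape meets a ball of radius $k$ in at most $Cnk^3$ positions, so

$$\|P_kh\|\le C\sqrt n\,(k\kappa)^{3/2}\|h\|. \tag{S11}$$

Let $w$ have mean zero and range $\ell$. By independence, the product $w\,(1-P_\ell)h$ has norm at most $\|w\|\|h\|$, and all its clusters meet the ball of radius $\ell$. Equations (S9) and (S11) give, for smooth $h$,

$$|\langle whu\rangle|\le C\sqrt n\,Z\|h\|\left[\frac{\ell\|w\|}{\sqrt\lambda}+\frac{(\ell\kappa)^{3/2}\|w\|_\infty}\lambda\right]. \tag{S12}$$

*d. Local relaxation vectors.* Apply Sec. S2 with $d_e=e_j$ and with regularization parameter $\tau:=\ell^{\delta-2}$. Let $y_j$ be the conditional average of this $\varphi_\tau$, given the sites within distance $\ell-1$. It equals $1_{\rho\le\ell-1}\varphi_\tau$. Since $\ell\sqrt\tau=\ell^{\delta/2}$, Eq. (S5) makes $\|y_j-\varphi_\tau\|$ smaller than any power of $1/\ell$. By Eq. (S6), the residual $r_j:=\sum_ea_e(e_j+\nabla_ey_j)$ satisfies

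$$\ell\|r_j\|\le C\ell^{-\delta/4},\qquad\|y_j\|_\infty+\|r_j\|_\infty\le C\ell^2. \tag{S13}$$

Define $V_{jk}:=\sum_ea_e(\frac12e_j+U_ey_j)e_k$. It has range $\ell$ and is bounded by $C\ell^2$. Detailed balance gives $D_{jk}:=\langle V_{jk}\rangle=(e_j+\nabla y_j,ae_k)$. For the displacement $d_e=\xi\cdot e$, the bias has range $R_0\le\ell-1$, and therefore

$$\xi\cdot D\xi=(d,ad)-\langle b\,(\tau+A)^{-1}b\rangle\ge\inf_yL_+[y]\ge a_-\|d\|^2=c_0|\xi|^2. \tag{S14}$$

The last inequality holds because this $d$ is orthogonal to all gradients.

*e. Two-scale expansion.* Take the smooth function $h:=(\lambda+\xi\cdot D\xi)^{-1}\bar u$, and set $H:=h+y_j\partial_jh$. The product rule gives

$$\nabla_eH=\nabla_eh+(\nabla_ey_j)\partial_jh+(U_ey_j)\nabla_e\partial_jh .$$

With $B_e:=(U_e-T_e)h$, Taylor expansion of $e^{i\xi\cdot e}$ and Eqs. (S7) and (S11) give, in norm,

$$\begin{aligned}\nabla_eh&=B_e+e_j\partial_jh+\tfrac12e_je_k\partial_j\partial_kh+O(\kappa^3\|h\|),\\ \nabla_e\partial_jh&=e_k\partial_j\partial_kh+O(\sqrt n\,\kappa^{5/2}\|h\|).\end{aligned}$$

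Consequently

$$(\xi\cdot D\xi)h-AH=\sum_ea_eB_e+r_j\partial_jh+(V_{jk}-D_{jk})\partial_j\partial_kh+O(\ell^2\sqrt n\,\kappa^{5/2}\|h\|). \tag{S15}$$

We pair this identity with $u$. For the first term, note that $U_eB_{-e}=-B_e+(T_e-U_e)(T_{-e}-1)h$. Detailed balance then gives

$$2\sum_e\langle a_eB_eu\rangle=-\sum_e\langle a_eB_e\nabla_eu\rangle+\sum_e\big\langle a_e(U_eu)\,(T_e-U_e)(T_{-e}-1)h\big\rangle .$$

We bound this using Eqs. (S7), (S9) and (S11). The next two terms are covered by Eqs. (S12) and (S13), and the remainder by Eq. (S9). In units of $C\sqrt n\,Z\|h\|$, the four contributions are at most

$$M^{5/2}\lambda^{1/4},\quad M\ell^{-\delta/4}+\ell^{7/2}M^{5/2}\lambda^{1/4},\quad\ell^3M^2\lambda^{1/2}+\ell^{7/2}M^{7/2}\lambda^{3/4},\quad\ell^2M^{5/2}\lambda^{1/4}.$$

Each is $O(1/M)$, because $\lambda^{1/4}=\ell^{-8}$ and $\ell^{-\delta/4}=M^{-2}$. Using $\langle uAH\rangle=\langle H(v-\lambda u)\rangle$, we obtain

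$$\|\bar u\|^2=\big\langle u\,(\lambda+\xi\cdot D\xi)h\big\rangle=\langle hv\rangle+\big\langle(v-\lambda u)\,y_j\partial_jh\big\rangle+O(\sqrt n\,Z\|h\|/M).$$

The middle term is $O(\ell^2\kappa Z\|h\|)$ and is absorbed into the last. Finally, $\|h\|\le\|\bar u\|/\lambda$, and Eq. (S14) gives $|\langle hv\rangle|\le\|\bar u\|\,\|(\lambda+c_0|\xi|^2)^{-1}v\|$. Divide by $\|\bar u\|/\lambda$ and add Eq. (S10). Since $M=\lambda^{-\delta/256}$, this proves Eq. (S8).

## S4. CONVERGENCE OF THE TWO BOUNDS

*a. Zero-frequency residual.* Every current satisfies

$$\operatorname{div}F=\frac12\sum_e(1-T_e)F_{-e}-\frac12\sum_e(U_e-T_e)F_{-e}. \tag{S16}$$

With the translation-invariant formal sum $O_S:=\sum_x\Phi_{S+x}$, define

$$Q_S(F):=(F,\nabla O_S)=\frac12\sum_{e,x}\big[(U_e-T_e)F_{-e}\big]_{S+x}.$$

Thus $Q_S=Q_S(J)$ in Eq. (5). Every cluster in the image of $U_e-T_e$ contains $0$ or $e$. For each $e$, at most $2N(S)$ values of $x$ therefore contribute, and

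$$\sum_SQ_S(F)^2\le C\|N^{1/2}F\|^2,\qquad Q_S(F)^2\le CN(S)\|F\|^2. \tag{S17}$$

Take $F=a(d+\nabla\varphi_\lambda)$, whose divergence is $r_\lambda$. Since $\rho(S+x)\ge|x|$, Eq. (S5) makes its coefficients summable in $x$. The first term of Eq. (S16) then sums to zero, and $\hat r_{\lambda,S}(0)=-Q_S(F)$. Write $|\cdot|$ for the $\ell^2$ norm over shapes. Equations (S5) and (S17) give $|\hat r_\lambda(0)|\le C$.

For other frequencies, use $|e^{i\xi\cdot x}-1|\le|\xi||x|$. Apply the Cauchy–Schwarz inequality where $|x|\le\lambda^{-1/2}\log^2\lambda$, and Eq. (S5) beyond. This gives

$$|\hat r_\lambda(\xi)|\le C+C|\xi|\,\lambda^{-5/4}|\log\lambda|^5\|r_\lambda\|. \tag{S18}$$

*b. Iteration over scales.* We now improve Eq. (S6) from one scale to the next, in the spirit of Ref. [21]. Let $\lambda':=\lambda^{1+\gamma}$. The resolvent identity gives

$$r_{\lambda'}=\lambda^\gamma r_\lambda+(1-\lambda^\gamma)\lambda'u,\qquad u:=(\lambda'+A)^{-1}r_\lambda=\frac{\varphi_{\lambda'}-\varphi_\lambda}{1-\lambda^\gamma}.$$

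Apply Eq. (S8) at $\lambda'$ with $v=r_\lambda$. By Eq. (S5), $\|1_{N>n}u\|$ is smaller than any power of $\lambda$. Use Eq. (S18) where $|\xi|\le\sqrt\lambda$, and Parseval's identity elsewhere:

$$\Big\|\frac{\lambda'}{\lambda'+c_0|\xi|^2}\,r_\lambda\Big\|^2\le C\lambda'^{\,3/2}+C\Big(\frac{\lambda'}\lambda\Big)^2|\log\lambda|^{10}\|r_\lambda\|^2 .$$

Hence $m(\lambda):=\lambda^{-3/4}\|r_\lambda\|$ satisfies

$$m(\lambda^{1+\gamma})\le C\lambda^{\gamma/4}|\log\lambda|^5\,m(\lambda)+C .$$

The coefficient of $m(\lambda)$ is at most $\frac12$ for $\lambda$ below some $\lambda_0$, and $m$ is bounded on $[\lambda_0^{1+\gamma},1]$. Iteration bounds $m$ on $(0,1]$:

$$\|r_\lambda\|^2\le C\lambda^{3/2}. \tag{S19}$$

*c. Trial function of finite range.* For an integer $k\ge2$, define the Fejér polynomial

$$p_k(s):=\frac{\sin^2k\theta}{k^2\sin^2\theta},\qquad s=2za_+\sin^2\theta .$$

It has degree $k-1$ in $s$, and $p_k(0)=1$. With $\lambda=2za_+/k^2$, on the spectrum of $A$ we have

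$$0\le p_k(s)\le\min(1,\lambda/s)\le\frac{2\lambda}{\lambda+s}. \tag{S20}$$

Set $R:=R_0+k-1$ and $y_R:=q_k(A)b$, where $q_k(s):=[1-p_k(s)]/s$ has degree $k-2$. Each application of $A$ adds at most one to the range, so $y_R$ has range $R-1$. Its residual is $p_k(A)b$. For large $k$, Eqs. (S19) and (S20) give $\|r_{y_R}\|^2\le4\|r_\lambda\|^2\le CR^{-3}$. Together with $g_R\le CR^2$, this proves Eqs. (3) and (4).

*d. Cluster order.* Define

$$\Lambda(\lambda):=\inf_y\big\{L_+[y]-L+\lambda\|y\|^2\big\}=\int\frac{\lambda\,d\mu(s)}{s(\lambda+s)}, \tag{S21}$$

where $\mu$ is the spectral measure of $A$ for $b$. The minimizer is $\varphi_\lambda$, and Eq. (S19) gives

$$\Lambda(\lambda)=\int_0^\lambda\|\varphi_s\|^2\,ds\le C\sqrt\lambda . \tag{S22}$$

By Eq. (S2), $\nabla\varphi_\lambda\to\psi$, so Eq. (S5) gives $\|e^{\delta N}\psi\|\le C$. Since $\nabla$ commutes with $N$,

$$\|\nabla1_{N\le n}y_R-\psi\|\le\|\nabla y_R-\psi\|+Ce^{-\delta n}$$

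for every $n$. This proves the error bound $C(R^{-1}+e^{-2\delta n})$ for cluster expansions.

## S5. CONSEQUENCES OF ORDER PRODUCTION

*a. Trial functions.* Let $\operatorname{div}F=0$, and let $R$ exceed the diameter of $S$ by at least one. Multiply the $S+x$ coefficient of Eq. (S16) by $\vartheta(x):=\min\{1,(2-|x|/R)_+\}$ and sum over $x$:

$$Q_S(F)=\frac12\sum_{e,x}[\vartheta(x)-\vartheta(x+e)]\,(F_{-e})_{S+x}.$$

The bracket is at most $1/R$ in size, and is supported on $O(R^3)$ sites with $|x|\ge R-1$. Therefore

$$Q_S(F)^2\le CR\,\|1_{\rho\ge R-1}F\|^2. \tag{S23}$$

If $R$ is large and $y$ has range $R-3$, then $a(d+\nabla y)$ has no component with $\rho\ge R-1$. Taking $F=J$ and using Eq. (S2) gives $L_+[y]-L\ge cQ_S^2/R$. This proves Eq. (6).

*b. Trial currents.* If $F$ is divergence-free and has any finite range, Eq. (S23) with large $R$ gives $Q_S(F)=0$. Equation (S17) then gives $\|F-J\|^2\ge cQ_S^2/N(S)$. By Eq. (S2), Thomson's bound stays a fixed distance below $L$. The gap is analogous to that between free and wired currents on an infinite network [23].

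*c. Trajectories.* If $Q_S\ne0$, then Eqs. (6) and (S20) give

$$\frac ck\le L_+[y_R]-L=\int p_k(s)^2\,\frac{d\mu(s)}s\le2\Lambda(2za_+/k^2).$$

As $\Lambda$ is increasing, $\Lambda(\lambda)\ge c\sqrt\lambda$ for small $\lambda$.

The physical generator is $-\pi^{-1}A$, which is self-adjoint with weight $\pi$. Let $\mu_\pi$ be the spectral measure of $\pi^{-1}A$ for $b/\pi$. Equation (S21), with $\langle\pi y^2\rangle$ in place of $\|y\|^2$ and $\mu_\pi$ in place of $\mu$, defines $\Lambda_\pi$. Its variational form shows that $c\Lambda\le\Lambda_\pi\le C\Lambda$. The Green–Kubo identities for a stationary reversible jump process [22] are

$$\mathcal C(t)=\int e^{-st}d\mu_\pi(s),\qquad\frac{\mathbb EX(t)^2}{2t}-L=\int\frac{1-e^{-st}}{s^2t}\,d\mu_\pi(s).$$

The last integral lies between $\Lambda_\pi(1/t)$ and $2\Lambda_\pi(1/t)$. This proves the second part of Eq. (7). Also $\mathcal C(t)\le Ct^{-1}\Lambda_\pi(1/t)\le Ct^{-3/2}$.

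For the remaining bound, write $\Lambda_\pi(\lambda)=\int_0^\infty(1-e^{-\lambda t})\,\mathcal C(t)\,dt$. The times $t<\eta/\lambda$ and $t>1/(\eta\lambda)$ contribute at most $C\sqrt{\eta\lambda}$. Since $\mathcal C$ decreases, the other times contribute at most $\mathcal C(\eta/\lambda)/(\eta\lambda)$. Fixing $\eta$ small and using $\Lambda_\pi\ge c\sqrt\lambda$ gives $\mathcal C(t)\ge ct^{-3/2}$.

## S6. ORDER PRODUCTION IN THE RANDOM ALLOY

*a. Model.* Take $a_e=1+\varepsilon\zeta'(\chi_e)$ and $d_e=[c_\alpha+\zeta(\chi_e)]e_1$, where $\zeta(\beta):=\delta_{\alpha\beta}-c_\alpha$. By hypothesis, $\zeta$ and $\zeta'$ are linearly independent. The formula for $\psi$ shows that $J$ is analytic in $a$ wherever the rates are positive. By Eq. (S17), so is each $Q_S$. Its expansion $J=J^0+\varepsilon J^1+\cdots$ begins with

$$J^0=(1-\Gamma)d,\qquad J^1=(1-\Gamma)\big[\zeta'(\chi_e)J^0_e\big].$$

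It suffices to show that $Q_S(J^1)\ne0$ for some two-site shape. We suppose that all of these vanish and derive a contradiction.

*b. Tracer current.* Write $t_e:=s_{-e}$. By cubic symmetry and positive definiteness of $G$, we have $\sum_{e'}e'G(e-e')=\beta e$ with $\beta>0$. Define

$$\mathbf w(x):=\frac1{1+\beta}\sum_ee\,G(x-e),\qquad\mathbf j_e(x):=\delta_{xe}\,e+\mathbf w(t_ex)-\mathbf w(x).$$

The equation for $G$ gives $\sum_e\mathbf j_e(x)=0$ for every $x\neq0$. Also $\mathbf j_e(e)=fe$, where $f=(1-\beta)/(1+\beta)\in(0,1)$ is the tracer correlation factor. The asymptotics of $G$ give $\mathbf w=O(|x|^{-2})$ and $\mathbf j=O(|x|^{-3})$.

Let $j$ be the first component of $\mathbf j$. Then $J^0_e=c_\alpha e_1+\sum_xj_e(x)\zeta(\chi_x)$. Since $j$ is orthogonal to gradients, $\sum_{e,x}j_e(x)^2=\sum_ej_e(e)e_1=fz/3$. Therefore

$$\sum_e\sum_{x\ne e}j_e(x)^2=f(1-f)\,z/3. \tag{S24}$$

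*c. Pair current.* Let $\eta,\eta'$ be mean-zero site functions that are biorthogonal to $\zeta,\zeta'$. For $x_1\ne x_2$, take the pair coefficient $\langle u\,\eta(\chi_{x_1})\eta'(\chi_{x_2})\rangle$ of a function $u$. On these coefficients, $U_e$ acts by $t_e$ on both positions. For the rest of this section, averages in $(\cdot,\cdot)$ are replaced by sums over ordered pairs. The pair coefficient of $J^1$ is the divergence-free current

$$I=K+\nabla v,\qquad K_e(x_1,x_2):=\delta_{x_2e}\,j_e(x_1),$$

where $\nabla v$ is an $\ell^2$ limit of gradients of finitely supported functions.

The separation $h:=x_2-x_1$ changes only on *exchange* jumps, those with $x_1=e$ or $x_2=e$. At fixed $h$, the other jumps form a copy of the lattice with two sites removed. Filling each removed site with a neighboring value raises the energy by a bounded factor, and $\sup w^2\le G(0)\mathcal D(w)$. So $v$ exists as a pointwise limit. Moreover, $v_h:=\sup_{x_2-x_1=h}|v|$ has its square bounded by $C$ times the energy of $v$ in that copy. In particular, $\sum_hv_h^2\le C$.

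Let $\omega(h)=1+|h|$, capped at a large value. The preceding bound makes $\omega^2v$ an admissible test function, so $(I,\nabla(\omega^2v))=0$. Here $\nabla\omega^2$ is $O(\omega)$ on exchange jumps and zero otherwise. Hence

$$\|\omega\nabla v\|^2\le\|\omega K\|\,\|\omega\nabla v\|+C\big(\|\omega\nabla v\|+\|\omega K\|\big)\Big(\sum_hv_h^2\Big)^{1/2}.$$

The decay of $j$ bounds $\|\omega K\|$ independently of the cap. Removing the cap gives

$$\sum_h|h|^2v_h^2<\infty. \tag{S25}$$

*d. Sum rule.* Let $\vartheta(h):=h_1\vartheta_0(|h|/R)$, where $\vartheta_0$ is smooth, equal to one on $[0,1]$, and zero on $[2,\infty)$. Write $\partial\vartheta$ for its ordinary gradient, and put

$$\Psi:=\vartheta(h)+\partial\vartheta(h)\cdot[\mathbf w(x_1)-\mathbf w(x_2)].$$

Each sum $\sum_x\eta(\chi_x)\eta'(\chi_{x+h})$ is a combination of two-site $O_S$. Our supposition therefore gives $(I,\nabla\vartheta)=0$. The second term of $\Psi$ is square-summable and $I$ is divergence-free, so

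$$(I,\nabla\Psi)=0. \tag{S26}$$

A jump changes $h$ by $(\delta_{x_1e}-\delta_{x_2e})e$. Thus

$$\nabla_e\Psi=\partial\vartheta(h)\cdot[\mathbf j_e(x_1)-\mathbf j_e(x_2)]+E_e ,$$

where $E_e=O(1/R)$ is supported on exchange jumps with $R-1\le|h|\le2R+1$. The first term sums to zero over $e$. Summation by parts and Eq. (S25) give

$$|(\nabla v,\nabla\Psi)|\le\frac CR\sum_{R-1\le|h|\le2R+1}v_h=O(R^{-1/2}).$$

The sum of $|j|$ over this shell is bounded, so

$$2(K,\nabla\Psi)=\sum_e\sum_{x\ne e}j_e(x)\,\partial\vartheta(e-x)\cdot[\mathbf j_e(x)-fe]+O(1/R).$$

By dominated convergence and Eq. (S24), the part containing $\mathbf j_e(x)$ tends to $f(1-f)z/3$. Since $\partial\vartheta$ is even, the other part equals

$$f\sum_e\sum_{x\ne e}j_e(x)[\vartheta(t_ex)-\vartheta(x)]+O(1/R).$$

This sum would vanish if the terms $x=e$ were included, because $j$ is divergence-free. Those terms add up to $\sum_e(fe_1)(-2e_1)=-2fz/3$. The other part therefore tends to $2f^2z/3$. Altogether,

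$$\lim_{R\to\infty}(I,\nabla\Psi)=f(1+f)\,z/6>0,$$

which contradicts Eq. (S26). Some $Q_S$ thus has a nonzero derivative at $\varepsilon=0$, and by analyticity its zeros are isolated.

## S7. CLOSED-FORM LOWER BOUND FOR THE BINARY RANDOM ALLOY

Let $d_e=p(\chi_e)e_1$. Assign a velocity $v(\beta)$ to each species, and take the divergence-free current

$$F_e=\langle v\rangle e_1+\frac1f\sum_xj_e(x)\,[v(\chi_x)-\langle v\rangle].$$

It equals $v(\chi_e)e_1$ plus a mean-zero term that is independent of $\chi_e$. Equations (S2) and (S24) give

$$\frac6zL\ge2\langle pv\rangle-\Big\langle\frac{v^2}\nu\Big\rangle-k\big(\langle v^2\rangle-\langle v\rangle^2\big),\qquad k:=\frac{1-f}f\langle\nu^{-1}\rangle .$$

For two species, maximize over the fluxes $c_\beta v(\beta)$. The result is the quadratic form in $p$ with matrix

$$\Big[\operatorname{diag}\big(1/c_{\rm A}\nu_{\rm A},\,1/c_{\rm B}\nu_{\rm B}\big)+kc_{\rm A}c_{\rm B}\,mm^{\mathsf T}\Big]^{-1},\qquad m:=(1/c_{\rm A},\,-1/c_{\rm B})^{\mathsf T}.$$

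The inversion formula for a rank-one update gives its diagonal elements as

$$c_\alpha\nu_\alpha-\frac{c_{\rm A}c_{\rm B}\nu_\alpha^2}{c_{\rm B}\nu_{\rm A}+c_{\rm A}\nu_{\rm B}+1/k},$$

which is the lower bound in Eq. (8).
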